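\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A von Neumann inequality for rational functions in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a bounded rational function on the polydisk $\D^d$, with arbitrary boundary singularities. We prove that $\|f(T)\|\le C\|f\|_\infty$ for every $d$-tuple $T$ of commuting strict contractions, where $C$ depends only on $d$ and the degree of $f$. In particular, every rational inner function has finite Agler norm, and boundedness of a rational function is equivalent to a sums of squares identity in every dimension. We also prove that $\|f(T)^k\|\le C\|f\|_\infty^k$ with $C$ independent of $k$. The main tool is a square function estimate for commuting contractions with semialgebraic weights.
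\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Call a polynomial $P$ \emph{stable} if it has no zeros in the polydisk $\D^d$. Such a polynomial may vanish on the boundary, and then a quotient $Q/P$ can be bounded without being continuous on $\overline{\D}^d$. For $d=2$ these singularities are well understood. The bounded quotients were described by Bickel--Knese--Pascoe--Sola \cite{BKPS} and Koll\'ar \cite{Kollar}. Knese \cite{Knese} found the quotients that lie in $L^p$ near an isolated boundary zero, and deduced that bounded rational functions have derivatives in $H^1$.

The motivation given in \cite{Knese} is the sums of squares formula
\begin{equation}\label{sos}
|P(z)|^2-|Q(z)|^2=\sum_{j=1}^d(1-|z_j|^2)\sum_k|A_{j,k}(z)|^2,
\end{equation}
especially when $Q/P$ is inner. For $d=2$, such a formula with analytic $A_{j,k}$ exists whenever $|Q|\le|P|$ on $\D^2$; see \cite{Agler,CW}. To explain what happens for larger $d$, define the \emph{Agler norm}
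\[
\|f\|_{\mathcal A}=\sup_T\|f(T)\|,
\]
where $T=(T_1,\dots,T_d)$ ranges over commuting Hilbert space operators with $\|T_j\|<1$. Agler \cite{Agler} proved that \eqref{sos} is equivalent to $\|Q/P\|_{\mathcal A}\le1$. By von Neumann \cite{vN} and And\^o \cite{Ando}, $\|f\|_{\mathcal A}=\|f\|_\infty$ for $d\le2$. By Varopoulos \cite{Var}, this fails for $d\ge3$.

So in three variables we lose the formula \eqref{sos}, along with the Puiseux series on which the local theory rests. Does \eqref{sos} survive if $|P|^2$ is multiplied by a constant? If $P$ has no zeros on $\overline{\D}^d$ it does, because the Taylor series of $Q/P$ converges absolutely. The question is therefore one about boundary singularities: can they make the Agler norm of a bounded rational function infinite? We show that they cannot, and that the constant does not depend on the singularities at all.

The closest earlier estimates we know are the Besov space bounds of Hartz \cite{Hartz} and Batty--Gomilko--Kobos--Tomilov \cite{BGKT}, which descend from Peller \cite{Peller}. These add up the supremum norms of the dyadic pieces of a function. On the polydisk, that sum is finite only for functions continuous up to the boundary. Rational inner functions of Agler norm exactly one are studied in \cite{KneseAgler}, and bounded quotients at a smooth point of the zero set in \cite{BKPS2}. To our knowledge, finiteness of the Agler norm was not known even for rational inner functions of three variables.

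\subsection{First example}

\begin{example}\label{firstex}
Let $P=3-z_1-z_2-z_3$ and
\[
f(z)=\frac{(1-z_1)(1-z_2)}{3-z_1-z_2-z_3}.
\]
The radial limit of $f$ at $(1,1,1)$ is $0$, while $f(e^{is},e^{-is},1)=1$ for small $s\neq0$. So $f$ is discontinuous. Nevertheless $\|f\|_{\mathcal A}\le2$. Indeed, $R=\Re P(T)$ is positive and invertible, and
\[
(I-T_1)^*(I-T_1)\le2R,\qquad (I-T_2)(I-T_2)^*\le2R,\qquad \|R^{1/2}P(T)^{-1}R^{1/2}\|\le1.
\]
Now write $f(T)=(I-T_1)P(T)^{-1}(I-T_2)$. $\diamond$
\end{example}

The positivity of $\Re P(T)$ is special to this example. The general proof retains the idea of factoring $f(T)$ and estimating the two sides separately.

\subsection{Main theorems}

Throughout, \emph{degree at most $n$} means degree at most $n$ in each variable, and $n\ge1$. For matrix-valued $f=\sum f_\alpha z^\alpha$ we put $f(T)=\sum f_\alpha\otimes T^\alpha$.

\begin{theorem}\label{main}
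For all $d$ and $n$ there is a constant $C(d,n)$ with the following property. Let $P\in\C[z_1,\dots,z_d]$ be stable and let $Q$ be a polynomial with matrix coefficients of any size, both of degree at most $n$. If $Q/P$ is bounded on $\D^d$, then
\[
\|Q/P\|_{\mathcal A}\le C(d,n)\,\|Q/P\|_\infty .
\]
\end{theorem}

The boundary zeros of $P$ need not be isolated, smooth or simple. We obtain a characterization of bounded quotients which is valid in every dimension.

\begin{corollary}\label{cor}
Let $P,Q\in\C[z_1,\dots,z_d]$ be nonzero and of degree at most $n$, with $P$ stable. The following are equivalent.
\begin{enumerate}
\item $Q/P$ is bounded on $\D^d$.
\item For some $c>0$ we have $\|Q(T)h\|\le c\|P(T)h\|$ for all commuting contractions $T_1,\dots,T_d$ and all vectors $h$.
\item For some $c>0$ there are analytic functions $A_{j,k}$ on $\D^d$ with
\[
c^2|P(z)|^2-|Q(z)|^2=\sum_{j=1}^d(1-|z_j|^2)\sum_{k=1}^\infty|A_{j,k}(z)|^2 .
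\]
\end{enumerate}
In (2) and (3) one can take $c=C(d,n)\|Q/P\|_\infty$.
\end{corollary}

Our second theorem goes beyond functions of bounded degree. It says that a failure of von Neumann's inequality cannot be amplified indefinitely by taking powers.

\begin{theorem}\label{powers}
For all $d$ and $n$ there is a constant $C'(d,n)$ with the following property. Let $\varphi=Q/P$ be scalar-valued, with $P$ stable and $P,Q$ of degree at most $n$. If $\|\varphi\|_\infty\le1$, then
\[
\sup_{k\ge1}\|\varphi^k\|_{\mathcal A}\le C'(d,n).
\]
\end{theorem}

\begin{remark}
Our constants come from quantifier elimination and we do not estimate them. In particular we prove nothing about the classical question of a constant independent of the degree. We also do not know whether $\varphi(T)$ in Theorem \ref{powers} is similar to a contraction with a uniform bound on the similarity. $\diamond$
\end{remark}

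\section{Outline of the approach}\label{outline}

We pass to the upper half-plane $\uhp$ by the Cayley transform $\zeta\mapsto(\zeta-i)/(\zeta+i)$ in each variable. Clearing denominators preserves the degree bounds. Tuples of commuting strict contractions become \emph{admissible} tuples $S$, meaning commuting bounded operators with $\Im S_j\ge cI$ for some $c>0$. Admissibility is preserved by $S\mapsto-S^*$ and by $S_j\mapsto(S_j-x_j)/t_j$ for $x_j\in\R$, $t_j>0$.

Write points of $\uhp^d$ as $z=x+it$, and think of $z$ as the box in $\R^d$ with center $x$ and side lengths $t_j$. Products, quotients and inequalities of vectors are taken coordinatewise. Set $\one=(1,\dots,1)$ and
\[
[t]=t_1\cdots t_d,\qquad \frac{dt}{t}=\prod_j\frac{dt_j}{t_j},\qquad dV=\frac{dx}{[t]}\frac{dt}{t},\qquad \partial=\partial_1\cdots\partial_d .
\]
We localize to the box $z$ with
\[
\psi_z(\zeta)=\prod_{j=1}^d\frac{it_j}{\zeta_j-\bar z_j},\qquad \Psi_z=\psi_z(S).
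\]
Up to terms involving fewer variables, $f(S)$ is a constant multiple of $\int[t]\,\partial f(z)\,\Psi_z^{2K}\,dV$. As in McIntosh's square function method \cite{McIntosh}, the Cauchy--Schwarz inequality reduces us to estimating $\int W\|\Psi_z^Kh\|^2dV$ for a weight $W\ge[t]|\partial f|$.

In half-plane coordinates, the function of Example \ref{firstex} oscillates at scale $s^2$ near points of the plane $x_1+x_2+x_3=0$ at distance $s$ from the singularity. All small scales occur, which is why Besov estimates fail. However, only one scale occurs over any fixed point $x$. The next definition records this. Let $\Delta(z,w)=\exp\sum_j\rho(z_j,w_j)$, where $\rho$ is hyperbolic distance in $\uhp$. The function $\Delta$ is semialgebraic.

\begin{definition}\label{thin}
Let $N\in\mathbb N$ and $M:(0,1]\to(0,\infty)$. A function $W:\uhp^d\to[0,1]$ is \emph{thin, with data $(N,M)$}, if:
\begin{itemize}
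\item[(W1)] its graph is a union of at most $N$ sets, each defined by at most $N$ conditions $p=0$ or $p>0$, where the $p$ are real polynomials of degree at most $N$;
\item[(W2)] $W(z)\le N\Delta(z,w)^NW(w)$ for all $z,w$;
\item[(W3)] $\int_{(0,\infty)^d}W(x+it)^\epsilon\,\frac{dt}{t}\le M(\epsilon)$ for all $x\in\R^d$ and $0<\epsilon\le1$.
\end{itemize}
\end{definition}

\begin{theorem}\label{embed}
Let $W$ be thin. There are $K\in\mathbb N$ and $C$, depending only on $d$ and the data of $W$, such that
\[
\int_{\uhp^d}W(z)\,\|\Psi_z^Kh\|^2\,dV(z)\le C\|h\|^2
\]
for every admissible tuple $S$ and every vector $h$.
\end{theorem}

Section \ref{local} shows that rational functions give thin weights. Sections \ref{facts}--\ref{weights} prove Theorem \ref{embed} by induction on $d$. To $W$ we attach finitely many real hypersurfaces. For boxes close to one of them, we can integrate out a variable and use the inductive hypothesis. Away from them, $W$ is essentially independent of $x$ on each piece of a Whitney decomposition. To sum over the pieces we need a square function for the distance to a hypersurface. We obtain it by encoding the hypersurface in the difference of \emph{two} commuting contractions, to which And\^o's theorem applies. Section \ref{proofs} finishes the proofs of the main theorems.

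We use two standard facts from \cite[Chapter 2]{BCR}. By the Tarski--Seidenberg theorem, a function defined by a fixed first-order formula satisfies (W1), with $N$ independent of the real coefficients in the formula. Also, a semialgebraic function of $\delta>0$ which tends to $0$ as $\delta\to0$ is $O(\delta^{\epsilon_0})$ for some $\epsilon_0>0$.

\section{Local theory for bounded rational functions}\label{local}

For $a\in\Z^d$ write $\lambda^a\zeta=(\lambda^{a_1}\zeta_1,\dots,\lambda^{a_d}\zeta_d)$. The first lemma is a weighted relative of the homogeneous expansion arguments used for non-tangential limits in \cite{KneseInt,BKPS}.

\begin{lemma}\label{rigid}
Let $f$ be a nonconstant rational function bounded on $\uhp^d$, and let $v=1/f$. Let $A,B\in\R$ be not both zero. Suppose that $2A\Re v-B|v|^2$ is invariant under $\zeta\mapsto\lambda^a\zeta$, $\lambda>0$, for some nonzero $a\in\Z^d$. Then $\partial_jf\equiv0$ for some $j$.
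\end{lemma}

\begin{proof}
Let $X=\sum a_j\zeta_j\partial_j$. Differentiating in $\lambda$ gives $\Re((A-B\bar v)Xv)=0$. So the rational function $Xv/(A-Bv)$ takes imaginary values on an open set, and equals a constant $ic$ with $c\in\R$. Solving this differential equation, we find that $v(\lambda^a\zeta)$ equals
\[
v(\zeta)+icA\log\lambda\quad(B=0),\qquad \frac AB+\Big(v(\zeta)-\frac AB\Big)\lambda^{-icB}\quad(B\ne0).
\]
It is rational in $\lambda$, so $c=0$. Thus $f(\lambda^a\zeta)=f(\zeta)$.

After dividing $a$ by a common factor and relabeling, we may assume $a_1$ is odd. The last identity is rational in $\lambda$, so it holds for $\lambda=-1$. This gives $f(-\zeta_1,\zeta')=f(\zeta_1,\sigma\zeta')$ for a vector of signs $\sigma$. For $x'\in\R^{d-1}$ outside a proper algebraic subset, $f(\cdot,x')$ and $f(\cdot,\sigma x')$ are rational functions bounded on $\uhp$. Hence $f(\cdot,x')$ is bounded on both half-planes, and so is constant. It follows that $\partial_1f\equiv0$.
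\end{proof}

Next we measure how far a polynomial is from being weighted homogeneous. Let $H\ne0$ be a real-valued polynomial of degree at most $n$ in $\zeta$ and in $\bar\zeta$. Write $H=\sum H_\alpha$ over $\alpha\in\{0,\dots,2n\}^d$, where $H_\alpha(t\zeta)=t^\alpha H_\alpha(\zeta)$ for real $t$. Let $|H_\alpha|$ be the sum of the moduli of the coefficients of $H_\alpha$. Define
\[
\theta(H)=\max_{\alpha_0,\dots,\alpha_d}\ \frac{\min_k|H_{\alpha_k}|}{\max_\alpha|H_\alpha|},
\]
where $\alpha_0,\dots,\alpha_d$ range over affinely independent exponents. This is a continuous semialgebraic function of $H\neq0$.

\begin{lemma}\label{theta}
(a) For $x\in\R^d$ and $\epsilon>0$ we have $\int\theta\big(H(x+t\,\cdot)\big)^\epsilon\,\frac{dt}{t}\le C(d,n)\epsilon^{-d}$.

(b) Suppose $\theta(H)=0$, and $E\ne0$ is a polynomial with $|E|^2\le H$ on $\uhp^d$. Then $H/|E|^2$ is invariant under $\zeta\mapsto\lambda^a\zeta$, $\lambda>0$, for some nonzero $a\in\Z^d$.
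\end{lemma}

\begin{proof}
(a) We may take $x=0$. Fix affinely independent $\alpha_0,\dots,\alpha_d$ with all $H_{\alpha_k}\ne0$, and put
\[
y_k=\log\frac{|H_{\alpha_k}|t^{\alpha_k}}{|H_{\alpha_0}|t^{\alpha_0}},\qquad k=1,\dots,d.
\]
The corresponding quotient in the definition of $\theta(H(t\,\cdot))$ is at most $\exp(-\max_k|y_k|)$. The map $\log t\mapsto y$ is affine and its determinant is a nonzero integer. Integrate in $y$ and sum over the choices of exponents.

(b) The exponents with $H_\alpha\ne0$ lie in a hyperplane $a\cdot\alpha=b$ with integer coefficients. So $H(\lambda^a\zeta)=\lambda^bH(\zeta)$. For $\zeta\in\uhp^d$, the Laurent polynomial $\lambda^{-b}|E(\lambda^a\zeta)|^2$ is then bounded on $(0,\infty)$, hence constant.
\end{proof}

Let $P$ have degree at most $n$ and no zeros in $\uhp^d$. We consider two families $\mathcal F$ of functions bounded by $1$ on $\uhp^d$, each with an associated polynomial $H$.

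\begin{itemize}
\item[(A)] $\mathcal F$ consists of all $Q/P$ with $Q$ of degree at most $n$ and $|Q|\le|P|$ on $\uhp^d$. Here $H=|P|^2$.
\item[(B)] Fix one such $Q$ and fix $0<s\le1$. Then $\mathcal F=\{f_\omega^4:\omega\in\T\}$, where
\[
f_\omega=\frac{s}{1+s-\bar\omega Q/P}.
\]
Here $H=s\big((1+s)^2|P|^2-|Q|^2\big)$.
\end{itemize}

\begin{prop}\label{isthin}
In both cases the function
\[
W(z)=\sup_{F\in\mathcal F}\ \sup_{w\in\uhp^d}\frac{[\Im w]\,|\partial F(w)|}{\Delta(z,w)}
\]
is thin, with data depending only on $d$ and $n$.
\end{prop}

\begin{proof}
Cauchy's estimate gives $[\Im w]|\partial F(w)|\le1$, so $W\le1$. Condition (W1) follows from the Tarski--Seidenberg theorem and (W2) from the triangle inequality. For (W3) it is enough to prove
\begin{equation}\label{loj}
W(i\one)\le C\,\theta(H)^{\epsilon_0}
\end{equation}
with $C$ and $\epsilon_0>0$ depending only on $d,n$. Indeed, both cases are preserved by the substitution $\zeta\mapsto x+t\zeta$. So \eqref{loj} gives $W(x+it)\le C\theta(H(x+t\,\cdot))^{\epsilon_0}$, and Lemma \ref{theta}(a) applies.

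Let $\phi(\delta)$ be the supremum of $W(i\one)$ over all choices of $P$, or of $(P,Q,s)$, with $\theta(H)\le\delta$. This function is semialgebraic, increasing and at most $1$. So \eqref{loj} follows once we show that $\phi(\delta)\to0$ as $\delta\to0$.

In case (A) put $E=Q$, $D=P$ and $(A,B)=(0,-1)$. In case (B) put $E=sP$, $D=(1+s)P-\bar\omega Q$ and $(A,B)=(1+s,s)$. Then $F$ is $E/D$ or $(E/D)^4$, the polynomial $D$ has no zeros in $\uhp^d$, and a direct computation gives
\begin{equation}\label{EDH}
|E|\le|D|,\qquad |E|^2\le H=2A\Re(E\bar D)-B|D|^2\qquad\text{on }\uhp^d .
\end{equation}

Suppose $\phi(\delta)$ does not tend to $0$. Then there is a sequence of these objects, and of points $w$, along which $\theta(H)\to0$ while $[\Im w]|\partial F(w)|/\Delta(i\one,w)$ stays bounded below. The points $w$ remain in a compact subset of $\uhp^d$. Scale $P$ and $Q$ so that the largest coefficient of $D$ has modulus $1$. By \eqref{EDH} the coefficients of $E$ are then bounded. Pass to a subsequence along which $w,E,D,A,B$, and hence $H$, converge.

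In the limit \eqref{EDH} holds, $(A,B)\ne(0,0)$, and $D$ has no zeros in $\uhp^d$ by Hurwitz's theorem. Also $\partial F(w)\ne0$, so $f=E/D$ depends on every variable. In particular $E\ne0$. Thus $H\ne0$, and $\theta(H)=0$ by continuity. With $v=1/f$ we have $H/|E|^2=2A\Re v-B|v|^2$. Lemmas \ref{theta}(b) and \ref{rigid} now show that $f$ is independent of some variable, a contradiction.
\end{proof}

\begin{remark}
In case (A), condition (W3) with $\epsilon=1$ gives
\[
\int_{(0,\infty)^d}|\partial_1\cdots\partial_df(x+it)|\,dt\le C(d,n)\|f\|_\infty
\]
at \emph{every} $x\in\R^d$. This is a counterpart, in any dimension, of the derivative integrability theorem of \cite{Knese}. $\diamond$
\end{remark}

\section{One and two variable facts and formulas}\label{facts}

By And\^o's theorem \cite{Ando}, two commuting contractions $U=(U_1,U_2)$ dilate to commuting unitaries. So for each $h$ there is a positive measure $\mu_h$ on $\T^2$ of mass $\|h\|^2$ such that $\|Y(U)h\|^2\le\int|Y|^2d\mu_h$ for all $Y$ analytic near $\overline{\D}^2$. For a measurable family of such functions, Tonelli's theorem gives
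\begin{equation}\label{dilation}
\int\|Y_\omega(U)h\|^2\,d\mu(\omega)\le\|h\|^2\sup_{u\in\T^2}\int|Y_\omega(u)|^2\,d\mu(\omega).
\end{equation}
This includes the case of one contraction.

For a polynomial $g$ and $z=x+it$, define the \emph{box norm}
\[
\|g\|_z=\sum_\alpha\frac{|\partial^\alpha g(x)|}{\alpha!}\,t^\alpha .
\]
It is submultiplicative, and $\|g\|_{i\one}$ is the sum of the moduli of the coefficients of $g$.

\begin{lemma}\label{basic}
Let $S$ be admissible.
\begin{itemize}
\item[(a)] Each of the $d$ factors of $\Psi_z$ is a contraction. If $g$ has degree at most $n$, then $\|g(S)\Psi_z^n\|\le\|g\|_z$.
\item[(b)] For fixed $t$ we have $\int_{\R^d}\|\Psi_{x+it}h\|^2\,\frac{dx}{[t]}\le\pi^d\|h\|^2$.
\item[(c)] If $A\ge1$, $t'\le At$ and $|x_j'-x_j|\le At_j$ for all $j$, then $\|\Psi_{x'+it'}h\|\le(3A)^d\|\Psi_{x+it}h\|$.
\end{itemize}
\end{lemma}

\begin{proof}
For $d=1$ and $\zeta\in\R$,
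\[
|\psi_z(\zeta)|\le1,\qquad \Big|\frac{\zeta-x}{t}\psi_z(\zeta)\Big|\le1,\qquad \int_\R|\psi_z(\zeta)|^2\frac{dx}{t}=\pi,\qquad \Big|\frac{\psi_{z'}(\zeta)}{\psi_z(\zeta)}\Big|\le\frac{t'+|z-z'|}{t}.
\]
Apply \eqref{dilation} in one variable at a time. For (a), first expand $g$ about $x$.
\end{proof}

All functions of $S$ commute, so (c) can be applied to any number of the factors in a power of $\Psi$. By (a), $\|\Psi_z^Kh\|$ decreases as $K$ increases.

For $0<s\le1$ and $\omega\in\T$ define
\begin{equation}\label{Ydef}
Y_{s,\omega}(u_1,u_2)=\Big(\frac{s}{1+s-\bar\omega u_1}\Big)^2\Big(\frac{s}{1+s-\bar\omega u_2}\Big)^2\,\frac{u_2-u_1}{s}.
\end{equation}

\begin{lemma}\label{andosq}
There is an absolute constant $C$ such that, for commuting contractions $U_1,U_2$,
\[
\int_0^1\int_\T\|Y_{s,\omega}(U_1,U_2)h\|^2\,\frac{|d\omega|}{s}\frac{ds}{s}\le C\|h\|^2 .
\]
\end{lemma}

\begin{proof}
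Let $u\in\T^2$ and $\delta=|u_1-u_2|$. The quantity $|1+s-\bar\omega u_k|$ is comparable to $s+|\omega-u_k|$, and $|\omega-u_k|\ge\delta/2$ for at least one $k$. Therefore
\[
\int_\T|Y_{s,\omega}(u)|^2\,\frac{|d\omega|}{s}\le C\frac{\delta^2s^2}{(s+\delta)^4}.
\]
The integral of the right side against $ds/s$ is bounded independently of $\delta$. Apply \eqref{dilation}.
\end{proof}

\section{Square functions along real hypersurfaces}\label{squares}

In this section constants depend only on $d$, $n$ and the parameters $A$ and $m$ below. Write $\mathcal Q=[-1,1]^d$.

\subsection{Two contractions attached to a polynomial}

Let $g$ be a real polynomial of degree at most $n$. Put
\[
\Pi=\prod_j(\zeta_j+i)^n,\qquad w_j=\frac{\zeta_j-i}{\zeta_j+i},\qquad \nu=n\one,\qquad q=g/\Pi .
\]
The polynomials $\Pi w^\alpha$ with $0\le\alpha\le\nu$ form a basis of the polynomials of degree at most $n$. Conjugation of coefficients exchanges $\Pi w^\alpha$ and $\Pi w^{\nu-\alpha}$. Hence
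\[
q=\sum_{0\le\alpha\le\nu}q_\alpha w^\alpha,\qquad q_{\nu-\alpha}=\overline{q_\alpha}.
\]
For $c\in\{1,i\}$ define
\[
m_c=c^2w^\nu,\qquad \varphi_c=\frac{m_c+cq}{1+cq}.
\]
We have $(1+cq)(\varphi_c-m_c)=cq(1-m_c)$ and $m_1+m_i=0$. So
\begin{equation}\label{gformula}
g=\frac12\sum_{c\in\{1,i\}}\bar c\,\Pi\,(1+cq)\,(\varphi_c-m_c).
\end{equation}
The next lemma is in the spirit of the results on Agler denominators in \cite{KneseAgler,GKW}.

\begin{lemma}\label{contr}
If $\sum|q_\alpha|\le1/2$ and $S$ is admissible, then $m_c(S)$ and $\varphi_c(S)$ are commuting contractions.
\end{lemma}

\begin{proof}
Evaluate all functions at $S$. The $w_j$ are contractions, so $m_c$ is a contraction and $\|(1+cq)^{-1}\|\le2$. Fix $h$. For an operator $X$ set
\[
\Phi(X)=\|(1+X)h\|^2-\|(m_c+X)h\|^2=\|h\|^2-\|m_ch\|^2+2\Re\langle Xh,(1-m_c)h\rangle .
\]
We must show $\Phi(cq)\ge0$. The function $\Phi$ is affine, and $\Phi(0)\ge0$. If $a,b$ are commuting contractions with $ab=m_c$, the parallelogram law gives
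\[
2\Phi\Big(\frac{a+b}2\Big)=\|(1+a)h\|^2-\|b(1+a)h\|^2+\|(1+b)h\|^2-\|a(1+b)h\|^2\ge0 .
\]
Write $q_\alpha=|q_\alpha|e_\alpha$ with $|e_\alpha|=1$, and let $a_\alpha=ce_\alpha w^\alpha$, $b_\alpha=c\bar e_\alpha w^{\nu-\alpha}$. Then $a_\alpha b_\alpha=m_c$ and $cq=\sum|q_\alpha|(a_\alpha+b_\alpha)/2$. So $cq$ is a convex combination of operators at which $\Phi\ge0$.
\end{proof}

\begin{lemma}\label{iso}
Let $g$ be real of degree at most $n$, with $\|g\|_{i\one}\le A$. Then
\[
\int_0^1\int_{\{x\in\mathcal Q:\,|g(x)|\le As\}}\frac{\|\Psi_{x+is\one}^{4n+1}\,g(S)h\|^2}{s^2}\,\frac{dx}{s^d}\frac{ds}{s}\le C\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Keep the domain of integration fixed and multiply $g$ by a small constant, so that $\sum|q_\alpha|\le1/2$. Fix $(x,s)$ in the domain, let $z=x+is\one$, and let $c\in\{1,i\}$. Note that $|m_c(x)|=1$. For $\omega\in\T$ with $|\omega-m_c(x)|\le s$, consider the polynomials
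\[
R_1=\frac{\Pi\,(1+s-\bar\omega m_c)}{s},\qquad R_2=\frac{\Pi\,(1+cq)(1+s-\bar\omega\varphi_c)}{s}=R_1+(1+s-\bar\omega)\frac{cg}{s}.
\]
They have degree at most $n$. Each $sR_k$ has bounded coefficients, and its value at $x$ is $O(s)$. Hence $\|R_k\|_z\le C$. By \eqref{Ydef},
\[
\frac{\Pi\,(1+cq)(\varphi_c-m_c)}{s}=\frac{R_1^2R_2^2}{\Pi^3(1+cq)}\,Y_{s,\omega}(m_c,\varphi_c).
\]
At $S$, the operators $\Pi^{-1}$ and $(1+cq)^{-1}$ have norms at most $1$ and $2$. By Lemma \ref{basic}(a), $R_1^2R_2^2\Psi_z^{4n}$ has norm at most $C$. Use these bounds in \eqref{gformula}, and average over the allowed $\omega$, which fill an arc of length at least $s$. We obtain
\[
\frac{\|\Psi_z^{4n+1}g(S)h\|^2}{s^2}\le C\sum_c\int_\T\big\|\Psi_z\,Y_{s,\omega}\big(m_c(S),\varphi_c(S)\big)h\big\|^2\,\frac{|d\omega|}{s}.
\]
On the right, $x$ appears only in $\Psi_z$. Integrate in $x$ using Lemma \ref{basic}(b), and then in $s$ using Lemmas \ref{contr} and \ref{andosq}.
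\end{proof}

\subsection{Boxes with unequal sides}

\begin{lemma}\label{aniso}
Let $g\ne0$ be real of degree at most $n$. Let $\gamma_j\ge0$ satisfy $\|\partial_jg\|_{i\one}\le A\gamma_j$ for all $j$. Put $\sigma_j(x)=\min\{1,|g(x)|/\gamma_j\}$, with $\sigma_j=1$ if $\gamma_j=0$. Then
\[
\int_{\mathcal Q}\frac{\|\Psi_{x+i\sigma(x)}^{4n+2}\,g(S)h\|^2}{|g(x)|^2}\,\frac{dx}{[\sigma(x)]}\le C\|h\|^2 .
\]
\end{lemma}

\begin{proof}
Relabel so that $\gamma_1\ge\dots\ge\gamma_d$, and set $\gamma_0=\infty$, $\gamma_{d+1}=0$. Discard the zero set of $g$, which has measure zero. We treat separately each set
\[
X_l=\{x\in\mathcal Q:\gamma_{l+1}\le|g(x)|<\gamma_l\},\qquad 0\le l\le d .
\]
On $X_0$ we have $\sigma=\one$ and $\|g\|_{x+i\one}\le|g(x)|+C\gamma_1\le C|g(x)|$. So Lemma \ref{basic}(a) suffices there.

Let $l\ge1$ with $X_l$ nonempty. Put $t_j=\gamma_l/\gamma_j$ for $j\le l$ and $t_j=1$ for $j>l$. Then $\sigma\le t$ on $X_l$. Tile $\R^d$ by boxes with side lengths $t$, and choose a point $a\in X_l$ in each box that meets $X_l$. By Lemma \ref{basic}(b) and (c),
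\[
\sum_a\|\Psi_{a+it}h\|^2\le C\|h\|^2 .
\]
In the box containing $a$, Lemma \ref{basic}(c) lets us replace one factor $\Psi_{x+i\sigma(x)}$ by $\Psi_{a+it}$, which we absorb into $h$. So it suffices to bound by $C\|h\|^2$ the integral over the part of $X_l$ in one box, with exponent $4n+1$.

Substitute $x=a+ty$, rescale $S$ in the same way, and let $\tilde g(y)=g(a+ty)/\gamma_l$. Put $\delta=\gamma_{l+1}/\gamma_l$. The constant term of $\tilde g$ has modulus at most $1$. The coefficient of any monomial containing $y_j$ is at most $Ct_j\gamma_j/\gamma_l$ in modulus. Hence
\[
\tilde g=g_1(y_1,\dots,y_l)+g_2(y),\qquad \|g_1\|_{i\one}\le C,\qquad \|g_2\|_{i\one}\le C\delta .
\]
In the new coordinates, the first $l$ side lengths equal $|\tilde g(y)|\in[\delta,1)$ and the others equal $1$. Let $s'=(s,\dots,s,1,\dots,1)$, with $s$ repeated $l$ times. Averaging over $|\tilde g(y)|/2\le s\le|\tilde g(y)|$ and using Lemma \ref{basic}(c), we bound our integral by
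\[
C\int_{\delta/2}^1\int_{\{y\in\mathcal Q:\,|\tilde g(y)|\le2s\}}\frac{\|\Psi_{y+is'}^{4n+1}(g_1+g_2)(S)h\|^2}{s^2}\,\frac{dy}{s^l}\frac{ds}{s}.
\]
If $\delta=0$ then $g_2=0$. Otherwise, by Lemma \ref{basic}(a) and (b), the contribution of $g_2$ is at most
\[
C\|h\|^2\int_{\delta/2}^1\frac{\delta^2}{s^2}\frac{ds}{s}\le C\|h\|^2 .
\]
On the domain of integration, $|g_1(y)|\le2s+C\delta\le Cs$. So for $g_1$ we can drop the factors of $\Psi$ in the last $d-l$ variables and apply Lemma \ref{iso} in $l$ variables.
\end{proof}

\subsection{Several hypersurfaces}

Call a list $g_1,\dots,g_m$ of nonzero real polynomials of degree at most $n$ a \emph{chain} if each $\partial_jg_l$ is either zero or one of $g_1,\dots,g_{l-1}$. Lists closed under differentiation are familiar from Thom's lemma \cite{BCR}. Put $G=g_1\cdots g_m$. Off the zero set of $G$, which we ignore in all integrals, define
\[
\tau_j(x)=\min\Big\{1,\ \min_l\frac{|g_l(x)|}{|\partial_jg_l(x)|}\Big\},\qquad
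B(a)=\Big\{x:|x_j-a_j|\le\frac{\tau_j(a)}{3d}\text{ for all }j\Big\}.
\]
Iterating the definition gives $|\partial^\alpha g_l(a)|\,\tau(a)^\alpha\le|g_l(a)|$ for all $\alpha$. By Taylor's formula,
\begin{equation}\label{slow}
\|g_l\|_{a+i\tau(a)}\le e^d|g_l(a)|,\qquad \Big|\frac{g_l(x)}{g_l(a)}-1\Big|\le e^{1/3}-1<\frac12\quad\text{for }x\in B(a).
\end{equation}
Consequently $\tau(a)/3\le\tau(x)\le3\tau(a)$ on $B(a)$. So these boxes form a slowly varying family in the sense of \cite[Section 1.4]{Hor}. In particular, if $|a_j-x_j|\le\tau_j(x)/(9d)$ for all $j$, then $x\in B(a)$ and $\tau(a)\le3\tau(x)$. By Tonelli's theorem, for $F\ge0$,
\begin{equation}\label{cover}
\int_{\mathcal Q}F(x)\,dx\le C\int_{\mathcal Q}\Big(\int_{B(a)}F(x)\,dx\Big)\frac{da}{[\tau(a)]}.
\end{equation}

\begin{prop}\label{whitney}
For a chain of length $m$ and $K=1+m(4n+2)$,
\[
\int_{\mathcal Q}\frac{\|\Psi_{x+i\tau(x)}^K\,G(S)h\|^2}{|G(x)|^2}\,\frac{dx}{[\tau(x)]}\le C\|h\|^2 .
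\]
\end{prop}

\begin{proof}
For $m=0$ this is Lemma \ref{basic}(b). Suppose it holds for a chain with associated $G,\tau,K$. Append a polynomial $g$ to get a longer chain, with side lengths $\tau'$. By \eqref{cover} and the inductive hypothesis, it is enough to show that for each $a$,
\[
\int_{B(a)}\frac{\|\Psi_{x+i\tau'(x)}^{K+4n+2}\,g(S)G(S)h\|^2}{|g(x)G(x)|^2}\,\frac{dx}{[\tau'(x)]}\le C\|h_a\|^2,\qquad h_a=\frac{\Psi_{a+i\tau(a)}^KG(S)h}{G(a)}.
\]
On $B(a)$ we have $|G(x)|\ge2^{-m}|G(a)|$ and $\tau'(x)\le3\tau(a)$. So by Lemma \ref{basic}(c), the left side is at most
\[
C\int_{B(a)}\frac{\|\Psi_{x+i\tau'(x)}^{4n+2}\,g(S)h_a\|^2}{|g(x)|^2}\,\frac{dx}{[\tau'(x)]}.
\]
Substitute $x=a+\tau(a)y$ and put $\gamma_j=\tau_j(a)|\partial_jg(a)|$. Each $\partial_jg$ is zero or belongs to the shorter chain. So by \eqref{slow}, the rescaled $g$ satisfies the hypothesis of Lemma \ref{aniso} with $A=e^d$. Also by \eqref{slow}, $\tau_j'(x)/\tau_j(a)$ is comparable to $\min\{1,|g(x)|/\gamma_j\}$ on $B(a)$. Lemmas \ref{basic}(c) and \ref{aniso} finish the proof.
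\end{proof}

\section{Integration against thin weights}\label{weights}

Fix a thin weight $W$ with data $(N,M)$. In this section constants depend only on $d$, the data, and the degree bound $n$ when one is given. By (W2), either $W\equiv0$ or $W>0$ everywhere. We assume the latter.

\subsection{Boxes away from the hypersurfaces}

\begin{lemma}\label{constancy}
There is a chain $g_1,\dots,g_m$, of bounded length and degree, such that
\[
W(x+it)\le CW(a+it)\qquad\text{whenever }G(a)\ne0,\ x\in B(a),\ t\in(0,\infty)^d .
\]
\end{lemma}

\begin{proof}
The graph of $W$ has empty interior. So each nonempty set in (W1) is defined using a nontrivial equation. Multiplying these equations, we get an identity
\begin{equation}\label{algeq}
\sum_{\alpha,k}c_{\alpha,k}(x)\,t^\alpha\,W(x+it)^k=0
\end{equation}
of bounded degree, where we keep only the nonzero real polynomials $c_{\alpha,k}$ and there is at least one. Let the chain consist of the $c_{\alpha,k}$ and all their nonzero partial derivatives of every order, listed by increasing total degree.

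Let $C_0$ be the number of terms in \eqref{algeq}. For $x\in B(a)$ all terms are nonzero, and the two of largest modulus are within a factor $C_0$ of each other. Call $t$ \emph{good} if, at $x=a$, no two terms with the same $k$ are within a factor $3C_0$ in modulus. In the coordinates $\log t$, the remaining $t$ lie in a bounded number of slabs of bounded width. So every $t$ is at bounded distance from a good one in these coordinates. By (W2) we may assume that $t$ is good.

By \eqref{slow}, for each $x\in B(a)$ the two largest terms then have different exponents, say $(\alpha,k)$ and $(\alpha',k')$ with $k\ne k'$. Using \eqref{slow} again,
\[
\Big|\log W(x+it)-\frac1{k-k'}\log\Big|\frac{c_{\alpha',k'}(a)t^{\alpha'}}{c_{\alpha,k}(a)t^\alpha}\Big|\Big|\le\log(3C_0).
\]
So $\log W(x+it)$ lies in the union of a bounded number of intervals of bounded length, and these intervals do not depend on $x\in B(a)$. Move from $a$ to $x$ along a segment, in steps so small that $\log W$ changes by at most $\log(2N)$ at each step. This is possible by (W2). The intervals, enlarged by $\log(2N)$, then cover all values between $\log W(a+it)$ and $\log W(x+it)$. So these two numbers differ by at most $C$.
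\end{proof}

\subsection{Boxes near a hypersurface}

For a polynomial $g\ne0$ of degree at most $n$, define
\[
\kappa_{g,j}(z)=\frac{t_j\|\partial_jg\|_z}{n\|g\|_z}\in[0,1].
\]
This measures the relative variation of $g$ across the box $z$ in direction $j$. Put $L=2N+4$. Let $z'$ denote $z$ with the $j$th coordinate removed.

\begin{lemma}\label{project}
There is a thin weight $W'$ on $\uhp^{d-1}$, with data depending only on $d,n,N,M$, such that
\[
\int_\uhp W(z)\,\kappa_{g,j}(z)^L\,\frac{dx_j\,dt_j}{t_j^2}\le CW'(z').
\]
For $d=1$, this means that the left side is bounded.
\end{lemma}

\begin{proof}
Take $j=1$, write $\kappa=\kappa_{g,1}$, and define
\[
W'(z')=\sup_{z_1\in\uhp}\big(W(z)\kappa(z)^L\big)^{1/2}.
\]
Condition (W1) holds by the Tarski--Seidenberg theorem. Re-expanding a polynomial about a new center gives $\|p\|_z\le(2\Delta(z,w))^{nd}\|p\|_w$ for $p$ of degree at most $n$. So $\kappa$, and hence $W'$, satisfies an estimate of the form (W2).

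Fix $x'\in\R^{d-1}$ and write $g(\zeta)=\sum_\beta p_\beta(\zeta_1)(\zeta'-x')^\beta$. Then $\|g\|_z=\sum_\beta\|p_\beta\|_{z_1}t'^\beta$, and likewise for $\partial_1g$. A monic one variable polynomial $p$ of degree at most $n$ with roots $r_k$ satisfies
\[
\prod_k(t_1+|x_1-r_k|)\le2^n\|p\|_{z_1};
\]
for $z_1=i$ this follows from Jensen's formula, and the general case follows by rescaling. Since $p'=\sum_kp/(\zeta_1-r_k)$, we get
\[
t_1\|p'\|_{z_1}\le2^n\|p\|_{z_1}\sum_k\frac{t_1}{t_1+|x_1-r_k|}.
\]
Let $\mathcal R$ be the set of real parts of the roots of the nonconstant $p_\beta$. It has a bounded number of elements and depends on $x'$ but not on $t'$. We have shown that
\[
\kappa(z)\le C\sum_{r\in\mathcal R}\big(1+|x_1-r|/t_1\big)^{-1}.
\]
Next, $\exp\rho(z_1,r+it_1)\le(1+|x_1-r|/t_1)^2$. So (W2) and the choice of $L$ give
\begin{equation}\label{roots}
W(z)\kappa(z)^L\le C\sum_{r\in\mathcal R}W(r+it_1,z')\,\big(1+|x_1-r|/t_1\big)^{-4}.
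\end{equation}

By (W2), a supremum over $t_1$ is controlled by an integral. Hence
\[
W'(x'+it')^\epsilon\le C\sum_{r\in\mathcal R}\int_0^\infty W(r+it_1,x'+it')^{\epsilon/2}\,\frac{dt_1}{t_1}.
\]
Integrating against $dt'/t'$ proves (W3) for $W'$. Finally, $W\kappa^L\le W'\,(W\kappa^L)^{1/2}$, and \eqref{roots} gives
\[
\int_\uhp(W\kappa^L)^{1/2}\,\frac{dx_1\,dt_1}{t_1^2}\le C\sum_{r\in\mathcal R}\int_0^\infty W(r+it_1,z')^{1/2}\,\frac{dt_1}{t_1}\le C .
\]
For the last step, use (W2) to average over side lengths between $t'$ and $2t'$, and apply (W3).
\end{proof}

\subsection{Proof of Theorem \ref{embed}}

We use induction on $d$, the case $d=0$ being trivial. Dilations $z\mapsto Rz$ preserve $dV$ and the data of $W$, and $S/R$ is admissible. By monotone convergence, it is therefore enough to estimate the integral over
\[
\Omega=\{x+it:x\in\mathcal Q,\ t\le\one\}.
\]
Take the chain from Lemma \ref{constancy}, and let $n$ bound its degrees. Put $\kappa=\max_{l,j}\kappa_{g_l,j}$.

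Let $z\in\Omega$ and suppose that $\kappa(z)\le1/(2nd)$. For $g=g_l$ we have
\[
\|g-g(x)\|_z\le\sum_jt_j\|\partial_jg\|_z\le nd\,\kappa(z)\|g\|_z\le\tfrac12\|g\|_z .
\]
Thus $\|g\|_z\le2|g(x)|$. It follows that $G(x)\ne0$, that $t\le\tau(x)$, and that $\|g/g(x)-1\|_z\le2nd\,\kappa(z)\le1$. So the polynomial $u=1-G/G(x)$ satisfies $\|u\|_z\le C\kappa(z)$. Apply Lemma \ref{basic}(a) to the identity
\[
1=u^L+(1+u+\dots+u^{L-1})\frac{G}{G(x)}.
\]
With $K_0=Lmn$ and any $K$, this gives
\begin{equation}\label{split}
\|\Psi_z^{K+K_0}h\|^2\le C\kappa(z)^L\|\Psi_z^Kh\|^2+C\,\frac{\|\Psi_z^KG(S)h\|^2}{|G(x)|^2}.
\end{equation}
If instead $\kappa(z)>1/(2nd)$, then \eqref{split} holds with the first term alone. So we need to bound, for one sufficiently large $K$, the integrals
\[
I_{l,j}=\int_\Omega W\kappa_{g_l,j}^L\,\|\Psi_z^Kh\|^2\,dV,\qquad
I=\int_{x\in\mathcal Q,\ t\le\tau(x)}W(z)\,\frac{\|\Psi_z^KG(S)h\|^2}{|G(x)|^2}\,dV .
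\]

In $I_{l,j}$, drop the factors of $\Psi_z^K$ in the $j$th variable, which are contractions. Then integrate in $z_j$ using Lemma \ref{project}. What remains is an integral against a thin weight in $d-1$ variables. By induction it is at most $C\|h\|^2$, once $K$ exceeds a bound depending only on $d$ and the data.

For $I$, use \eqref{cover}, \eqref{slow} and Lemma \ref{constancy} to get
\[
I\le C\int_{\mathcal Q}\int_{t\le3\tau(a)}W(a+it)\Big(\int_{B(a)}\|\Psi_{x+it}^KG(S)h\|^2\frac{dx}{[t]}\Big)\frac{dt}{t}\,\frac{da}{|G(a)|^2[\tau(a)]}.
\]
Replace $K-1$ of the factors $\Psi_{x+it}$ using Lemma \ref{basic}(c), and apply Lemma \ref{basic}(b) to the remaining factor. The innermost integral is then at most $C\|\Psi_{a+i\tau(a)}^{K-1}G(S)h\|^2$, which does not depend on $t$. By (W3) the $t$ integral of $W(a+it)$ is at most $M(1)$. Proposition \ref{whitney} now gives $I\le C\|h\|^2$, provided $K\ge2+m(4n+2)$. This proves Theorem \ref{embed}. \qed

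\section{Proofs of the main theorems}\label{proofs}

For $J\subset\{1,\dots,d\}$, let $S^J$ be obtained from $S$ by replacing $S_j$ with $iI$ for $j\in J$. This tuple is again admissible. Define $\zeta^J$ for $\zeta\in\uhp^d$ in the same way.

\begin{prop}\label{calculus}
Let $F$ be a bounded matrix-valued analytic function on $\uhp^d$. Suppose $[t]\,\|\partial F(z)\|\le W(z)$ for a thin weight $W$. Then for every admissible $S$,
\[
\Big\|\sum_J(-1)^{|J|}F(S^J)\Big\|\le C,
\]
where $C$ depends only on $d$ and the data of $W$.
\end{prop}

\begin{proof}
The weight $W(-\bar z)$ is thin with the same data. Let $K\geq 1$ be given by Theorem \ref{embed}.

First let $f$ be bounded and analytic on $\uhp$. Since $|f'(z)|\le\|f\|_\infty/t$, the integral $\int|f'(z)|\,t^{2K-1}|z+i|^{-2K-1}dx\,dt$ is finite. So the weighted Bergman reproducing formula \cite[Section 1.1]{HKZ}, transferred to $\uhp$, gives
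\[
f'(\zeta)=c'_K\int_\uhp\frac{f'(z)\,t^{2K-1}}{(\zeta-\bar z)^{2K+1}}\,dx\,dt .
\]
Integrating in $\zeta$, we get
\[
f(\zeta)-f(i)=c_K\int_\uhp tf'(z)\big(\psi_z(\zeta)^{2K}-\psi_z(i)^{2K}\big)\,dV .
\]
For $\zeta$ in a compact subset of $\uhp$, the kernel is $O(t^{2K}|z+i|^{-2K-1})$, which is integrable against $dV$. Applying this formula in each variable of $F$ gives
\[
\sum_J(-1)^{|J|}F(\zeta^J)=c_K^d\int_{\uhp^d}[t]\,\partial F(z)\sum_J(-1)^{|J|}\psi_z(\zeta^J)^{2K}\,dV .
\]
The integral converges absolutely and locally uniformly in $\zeta$. The spectra of the $S_j$ are compact subsets of $\uhp$, so we may substitute $S$ for $\zeta$.

It remains to estimate each term on the right. Since each $S^J$ is admissible, we need only consider $J=\emptyset$. Let $\Psi_z$ act on the tensor product with the coefficient space, as the identity on that space. For vectors $h,h'$,
\[
\int[t]\,\big|\langle\partial F(z)\Psi_z^{2K}h,h'\rangle\big|\,dV\le\Big(\int W\|\Psi_z^Kh\|^2dV\Big)^{1/2}\Big(\int W\|(\Psi_z^*)^Kh'\|^2dV\Big)^{1/2}.
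\]
We have $\Psi_z^*=\psi_{-\bar z}(-S^*)$. So Theorem \ref{embed} applies to both factors, and the right side is at most $C\|h\|\|h'\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Transfer to $\uhp^d$, and normalize $F=Q/P$ so that $\|F\|_\infty\le1$. For unit vectors $e,e'$, the function $\langle Fe,e'\rangle$ belongs to the family (A) of Section \ref{local}. So $[t]\,\|\partial F\|\le W$, where $W$ is the thin weight of Proposition \ref{isthin}. Its data depend only on $d$ and $n$. For $J\ne\emptyset$, the function $F(\zeta^J)$ satisfies the hypotheses of the theorem in fewer variables. Proposition \ref{calculus} and induction on $d$ finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{powers}]
We express powers as averages of a fixed power of the resolvent, as in \cite{Gomilko}. Transfer to $\uhp^d$ and fix $k\ge1$. Put $s=1/k$, and let $f_\omega$ and $W$ be as in case (B) of Section \ref{local}. The binomial series gives
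\[
\frac1{2\pi}\int_\T\omega^kf_\omega^4\,|d\omega|=\binom{k+3}{3}\frac{s^4}{(1+s)^{k+4}}\,\varphi^k ,
\]
and the coefficient on the right is at least $s/(96e)$. Therefore
\[
[t]\,|\partial(\varphi^k)(z)|\le C\int_\T[t]\,|\partial(f_\omega^4)(z)|\,\frac{|d\omega|}{s}.
\]
We estimate $[t]\,|\partial(f_\omega^4)(z)|$ in two ways. It is at most $W(z)$ by definition. Also, $1/f_\omega$ has positive real part. By the Schwarz--Pick lemma, $|f_\omega|\le C|f_\omega(z)|$ on the polydisk with center $z$ and radii $t_j/2$. So Cauchy's estimate gives the second bound $C|f_\omega(z)|^4$. Taking the geometric mean of the two bounds,
\[
[t]\,|\partial(\varphi^k)(z)|\le CW(z)^{1/2}\int_\T|f_\omega(z)|^2\,\frac{|d\omega|}{s}=CW(z)^{1/2}\,\frac{2\pi s}{(1+s)^2-|\varphi(z)|^2}\le CW(z)^{1/2}.
\]
By Proposition \ref{isthin}, $W^{1/2}$ is thin, with data depending only on $d$ and $n$. Apply Proposition \ref{calculus} to $\varphi^k/C$, and use induction on $d$ for the terms with $J\ne\emptyset$.
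\end{proof}

\section{Appendix: sums of squares and realizations}

We use Agler's theorem \cite{Agler} in the following form. An analytic function $f$ on $\D^d$ has $\|f\|_{\mathcal A}\le1$ if and only if there are analytic maps $A_j:\D^d\to\ell^2$ with
\[
1-f(z)\overline{f(w)}=\sum_{j=1}^d(1-z_j\bar w_j)\langle A_j(z),A_j(w)\rangle .
\]

\begin{proof}[Proof of Corollary \ref{cor}]
Assume (1), and let $f=Q/P$ and $c=C(d,n)\|f\|_\infty$. For commuting contractions $T$ and $0<r<1$ we have $Q(rT)=f(rT)P(rT)$. So $\|Q(rT)h\|\le c\|P(rT)h\|$ by Theorem \ref{main}. Letting $r\to1$ gives (2).

Assume (2). For strict contractions $P(T)$ is invertible, so $\|f/c\|_{\mathcal A}\le1$. Apply Agler's theorem to $f/c$, set $w=z$, and multiply by $c^2|P(z)|^2$. This gives (3) with the same $c$. Finally, (3) implies $|Q|\le c|P|$ on $\D^d$, which is (1).
\end{proof}

The sums of squares obtained in this way may be infinite. When $P$ has no zeros on $\overline{\D}^d$ there is a finite dimensional statement. Grinshpan, Kaliuzhnyi-Verbovetskyi, Vinnikov and Woerdeman \cite{GKVW} proved that a rational function regular on $\overline{\D}^d$, of Agler norm less than $1$, has the form
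\[
D+C\,Z(I-AZ)^{-1}B,\qquad Z=z_1I_{n_1}\oplus\dots\oplus z_dI_{n_d},
\]
where $\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ is a finite contractive matrix. By Theorem \ref{main}, this applies to every such function of degree at most $n$ with $\|f\|_\infty<1/C(d,n)$, no matter how close its poles come to the polydisk.

\end{document}
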